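# Pair amplification and weakly broken conservation laws in a quantum spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent Rydberg experiment found anomalous magnetization fluctuations in a melting domain wall and left open how they scale with the strength $\lambda$ of the perturbation. We solve this problem in the weak-coupling limit of the quantum chain used to model the experiment. The excess variance converges to a function of $\tau=\lambda t$, determined by a linear equation for fermion pairs of total momentum $\pi$. At the junction this function starts as $(4-32/\pi^2)\tau^2$. The integrable XXZ chain has the same coefficient, so quadratic growth does not diagnose nonintegrability. At large $\tau$ the fluctuations near the junction grow exponentially, which excludes a description by independent backscattering at a golden-rule rate. The same theory separates the fragile charges of the XX chain from the robust ones. All statements are derived from the microscopic Hamiltonian.

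## Introduction

Integrable chains are useful reference points because a weak perturbation destroys their conservation laws only slowly. The usual estimate of how slowly comes from Fermi's golden rule: a perturbation of strength $\lambda$ scatters quasiparticles at a rate of order $\lambda^2$, and their distribution follows a kinetic equation [1]. Special perturbations act more slowly still [2].

Domain-wall melting tests this picture against a simple background. In the XX chain the wall spreads ballistically [3], while the variance of the transferred magnetization grows only logarithmically [4]. Chen *et al.* [5] observed much faster growth in a dipolar Rydberg chain, and their simulations showed an excess initially proportional to $t^2$. They attributed it to the backscattering of fermion pairs, which breaks the "fragile" charges, and modelled it by a classical run-and-tumble process. They left open the quantum theory of the effect and its scaling with $\lambda$, and questioned whether the golden rule applies.

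Several earlier results come close to this question. Hydrodynamics describes the XXZ domain wall and its fluctuations as $t\to\infty$ at fixed anisotropy [6]. Fagotti and Bertini identified $\lambda t$ as the time variable on which the momentum-$\pi$ charges of XY chains act [7,8]. Under stated assumptions they derived a mean-field theory, in which one-site translation-invariant states do not evolve. The random-phase approximation has been applied to density modes of current-carrying states [9]. Norm approximations by bosonized particle–hole pairs have been proved for Fermi gases with mean-field interactions [10].

In this work we combine the limit of Refs. [7,8] with the bosonization idea of Ref. [10], applied to particle–particle pairs and a short-range interaction. We obtain the variance to all orders in $\lambda t$, with no kinetic or mean-field assumption.

## Results

We consider the infinite chain $H=H_0+\lambda V$, where $H_0=-\frac12\sum_x(\sigma^+_x\sigma^-_{x+1}+{\rm H.c.})$ and $V$ is one of

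$$V_{\rm nnn}=-\tfrac14\sum_x(\sigma^+_x\sigma^-_{x+2}+{\rm H.c.}),\qquad V_{zz}=\tfrac14\sum_x(\sigma^z_x\sigma^z_{x+1}-1).$$

In units $\hbar=2J=1$, the model of Ref. [5] is the first choice with $\lambda=1/4$. The second is the integrable XXZ chain. The initial state $\Omega$ has spins down on $x\le0$ and up on $x>0$. The subsystem magnetization is $\Sigma_j=\sum_{x\le j}(\sigma^z_x+1)$.

**An effective theory of pairs –** Two fermions with momenta $k$ and $\pi-k$ have zero total energy and the same velocity $v=\sin k$, so they travel together. We describe them by an amplitude $f(x,v)$ in

$$\mathcal K=L^2(\mathbb R\times[-1,1],\,dx\,d\mu),\qquad d\mu=\tfrac2\pi\sqrt{1-v^2}\,dv .$$

With position $x$ and time $s$ measured in units of $1/\lambda$, the pair equation is

$$i(\partial_s+v\partial_x)f=u(x/s,v)\,f+{\rm sgn}(x-vs)\,\Pi f,\qquad \Pi f=\int f\,d\mu. \tag{1}$$

The last term scatters pairs. Its sign records whether the pair state is empty or filled. The Hartree–Fock potential is

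$$u_{\rm nnn}(\zeta,v)=\tfrac2\pi\big[(2v^2-1)\arcsin\zeta+(2v-\zeta)\sqrt{1-\zeta^2}\big],\qquad u_{zz}(\zeta,v)=-\tfrac4\pi\big[\arcsin\zeta+v\sqrt{1-\zeta^2}\big], \tag{2}$$

with $\zeta$ replaced by ${\rm sgn}\,\zeta$ when $|\zeta|>1$. Let $U_s$ be the propagator of Eq. (1) and $\mathbb P_\pm$ the projections on $\pm x>0$. We write $\|\cdot\|_2$ and $\|\cdot\|_1$ for the Hilbert–Schmidt and trace norms.

**Dynamics: Variance of the subsystem magnetization –** Our first result identifies the scaling variable and the scaling function.

**Theorem 1.** *Fix $\tau>0$ and $|\zeta|<1$. Let $\lambda\to0^+$ with $t=\tau/\lambda$ and $j/t\to\zeta$. For either perturbation,*

$${\rm Var}_\lambda[\Sigma_j](t)-{\rm Var}_0[\Sigma_j](t)\ \longrightarrow\ F(\tau,\zeta)=16\,\big\|\mathbb P_+U_\tau^{-1}\vartheta\,U_\tau\mathbb P_-\big\|_2^2, \tag{3}$$

*where $\vartheta$ is the indicator of $x<\zeta\tau$. The difference $\langle\Sigma_j\rangle_\lambda-\langle\Sigma_j\rangle_0$ stays bounded.*

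Both corrections are at most of order one. The correction to the mean competes with a background of order $t$, and the correction to the variance with a background of order $\log t$. This explains why fluctuations are the more sensitive probe.

**Dynamics: From quadratic to exponential growth –** The scaling function has two regimes.

**Theorem 2.** *The following holds for either perturbation.*

*(a) As $\tau\to0$,*

$$F(\tau,\zeta)=16\tau^2\iint_{v<\zeta<v'}\frac{(\zeta-v)(v'-\zeta)}{(v'-v)^2}\,d\mu(v)\,d\mu(v')+O(\tau^3). \tag{4}$$

*In particular, $F(\tau,0)=(4-32/\pi^2)\tau^2+O(\tau^3)$.*

*(b) For every $\epsilon\in(0,1)$ there are $c,C>0$ such that, for all large $\tau$,*

$$e^{c\tau}\le\sup_{|\zeta|\le\epsilon}F(\tau,\zeta)\le e^{C\tau}. \tag{5}$$

Part (a) derives the quadratic law of Ref. [5] and fixes its coefficient. Part (b) departs from the run-and-tumble model. With a tumbling rate of order $\lambda^2$, that model gives an excess proportional to $\lambda^2t^2$ for all $t\ll\lambda^{-2}$, so its scaling function is purely quadratic.

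The mechanism is a Cooper instability. Freeze the coefficients of Eq. (1) at the junction, where $u=\pm4v/\pi$ merely shifts the wave number. A plane wave of shifted wave number $p$ then grows at the rate $\Gamma$ given by

$$1=p\int\frac{|v|\,d\mu}{\Gamma^2+p^2v^2}.$$

The integral diverges logarithmically as $\Gamma\to0$, so a solution exists for every $p>0$. Pairs that have already been reflected stimulate further reflections.

**Dynamics: Fragile and robust charges –** Let $Q_q=\int\frac{dk}{2\pi}\,q(k)\,c^\dagger(k)c(k)$ be a local charge of $H_0$, with $q$ a real trigonometric polynomial. A pair carries the charge $\bar q(\sin k)=q(k)+q(\pi-k)$.

**Theorem 3.** *In the limit of Theorem 1,*

$${\rm Var}[Q_q](t)-{\rm Var}[Q_q](0)\ \longrightarrow\ \big\|\mathbb P_+U_\tau^{-1}\bar q\,U_\tau\mathbb P_-\big\|_2^2=\tfrac12\tau^2\,{\rm Var}_\mu(\bar q)+O(\tau^3).$$

The charges even under spin flip, $q=\cos(2m-1)k$ and $q=\sin2mk$, have $\bar q=0$. For them the limit vanishes at every $\tau$. The odd charges have $\bar q=2q$, and their variance grows unless $q$ is constant, which is the total magnetization. This is a dynamical proof of the dichotomy stated in Ref. [5].

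## Discussion

Our results confirm that the anomalous variance comes from pair backscattering and signals broken fragile charges. They also qualify its interpretation in two ways. The initial growth is identical in an integrable chain, so it cannot establish that integrability itself is broken. Moreover, the scattering is coherent, and the golden-rule law $\lambda^2t^2$ fails at times of order $\lambda^{-1}$.

The theorems take $\lambda\to0$ at fixed $\tau$ and give no error bar at $\lambda=1/4$. In the simulations of Ref. [5] only about $t/\pi\le8$ fermions cross the junction, and the growth slows after the quadratic stage. We expect depletion of the Fermi sea to hide the exponential regime there, so observing it should require a smaller coupling. We conjecture that amplification ends at $t\sim\lambda^{-1}\log(1/\lambda)$. We have not treated that nonlinear stage, the string operator, or dipolar couplings beyond second neighbours.

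## Materials and Methods

Constants $C$ are independent of $\lambda$. They may depend on $\tau$ and $\zeta$, except in the proof of Theorem 2. The exponent $\nu>0$ may decrease from line to line.

**Fermionic representation —** Treat down spins as Jordan–Wigner fermions with dispersion $-\cos k$, and put $d_x=c_{x+1}c_x$. Then

$$V_{\rm nnn}=-\tfrac14\sum_x(c^\dagger_{x+2}c_x+2d^\dagger_{x+1}d_x+{\rm H.c.}),\qquad V_{zz}=\sum_x(d_x^\dagger d_x-\tfrac12n_x-\tfrac12n_{x+1}).$$

Let $X$ be the one-particle position, with eigenvectors $e_y$. Let $P_+$ and $P_-$ project on $X>0$ and $X\le0$, and let $P_{\pm\pm}=P_\pm\otimes P_\pm$. Set $a_y=c_y$ for $y>0$ and $a_y=c_y^\dagger$ for $y\le0$. The state $\Omega$ is the vacuum of the resulting Fock space $\mathcal F$, with number operator $\mathcal N=\sum a_y^\dagger a_y$. A monomial has type $(m,n)$ if it has $m$ creators and $n$ annihilators. For a one-particle operator $h$, the symbol $:\!h\!:$ denotes its normal-ordered second quantization.

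Put $t=s/\lambda$ and $\psi_s=e^{itH_0}e^{-itH}\Omega$. By Wick's theorem, up to a phase,

$$i\partial_s\psi_s=V_s\psi_s,\qquad V_s=\;:\!h_s\!:+\,W_s .$$

Here $h_s$ is the Hartree–Fock operator of the free evolution. The normal-ordered quartic term $W_s$ has kernel $w_s$, the two-body interaction $w$ in the interaction picture. Its $(4,0)$ part $A_s$ has kernel $\alpha_s=P_{++}w_sP_{--}$.

Each part of $W_s$ is a sum over $x$ of products of four *local fields* $a(f_x)$ or $a^\dagger(f_x)$, where $(f_x)$ is a projection of an orthonormal basis. Hence

$$\sum_x\|a(f_x)\psi\|^2\le\langle\psi,\mathcal N\psi\rangle. \tag{6}$$

**Pair wave functions —** Label two-fermion states by their total momentum $\pi+Q$, with $|Q|<\pi$, and their separation $r\ge1$. The kinetic energy is $\sin(Q/2)$ times the hopping matrix in $r$. Map $r$ to the orthonormal polynomial of degree $r-1$ for $\mu$. The kinetic energy becomes $2v\sin(Q/2)$, and $w$ becomes $\Pi\cos Q$ for $V_{\rm nnn}$ and $\Pi$ for $V_{zz}$.

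Rescaling $Q=\lambda p$ identifies the two-fermion space with the subspace $|p|<\pi/\lambda$ of $\mathcal K$. Let $\iota$ be the projection onto it. If $f$ is smooth and band-limited, with finitely many components $f_r$, then for small $\lambda$

$$(\iota f)(x,x+r)=\sqrt\lambda\,e^{i\pi(x+r/2)}f_r\big(\lambda(x+r/2)\big).$$

Such functions are dense, which gives two facts. First, for every $f\in\mathcal K$, the antisymmetric matrix $\iota f$ satisfies

$$\|\iota f\|_{\rm op}\to0 . \tag{7}$$

Second, there are strong limits on $\mathcal K$. The free evolution tends to free transport, $P_{\pm\pm}\to\mathbb P_\pm$, and $w\to\Pi$. A bounded piecewise continuous function of $\lambda X_1$ or $\lambda X_2$ tends to that function of $x$. Finally, $q(k_1)+q(k_2)\to\bar q(v)$ for continuous $q$.

The interaction picture corresponds to the comoving coordinate $y=x-vs$. We keep the names $U_s$ and $\vartheta$ in this frame. Equation (1) becomes

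$$i\partial_sU_s=\mathcal L_sU_s,\qquad\mathcal L_s=u_s+\eta\Pi_s,\qquad\eta=\mathbb P_+-\mathbb P_- ,$$

where $u_s$ and $\Pi_s$ are $u$ and $\Pi$ in this frame. The generator is uniformly bounded, and $U_s^\dagger\eta U_s=\eta$.

**Time averages of the interaction —** For $I=[s_1,s_2]$ define $K_I=\int_I\mathbb P_+\Pi_s\mathbb P_-\,ds$. Since $\Pi_s$ has kernel $\delta(y+vs-y'-v's)$, the kernel of $K_I$ is

$$\frac1{v'-v}\quad\text{on}\quad\Big\{y>0>y',\ \ s_1<\frac{y-y'}{v'-v}<s_2\Big\}. \tag{8}$$

Thus $\|K_I\|_2^2=(s_2^2-s_1^2)/4$. The lattice obeys the same bound for every $\lambda$:

$$\Big\|\int_I\alpha_s\,ds\Big\|_2^2\le\frac{s_2^2-s_1^2}4. \tag{9}$$

To prove it, note that $w_s$ has kernel $e^{2it(v-v')\sin(Q/2)}$, multiplied by $\cos Q$ for $V_{\rm nnn}$. Put $I_l=\int_IJ_l\big(2s(v'-v)/\lambda\big)ds$, with $J_l$ a Bessel function. Up to a phase, the amplitude of $\int_Iw_s\,ds$ for moving the centre of mass by $l/2$ is $I_l$ for $V_{zz}$ and $(I_{l-2}+I_{l+2})/2$ for $V_{\rm nnn}$.

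At most $(l/2-1)_+$ translates of a given matrix element take a pair from $X\le0$ to $X>0$. In both cases the left side of Eq. (9) is therefore at most $\iint d\mu\,d\mu\sum_{l\ge1}\frac l2I_l^2$.

For positive $l,m$ of equal parity, $\int_0^\infty J_lJ_m\,dz/z=\delta_{lm}/2l$ [11]. Apply Bessel's inequality to $s\,1_I(s)$ in $L^2(ds/s)$, once for each parity. This gives $\sum_{l\ge1}2lI_l^2\le s_2^2-s_1^2$, and Eq. (9) follows. Without the time integral, the same counting gives $\|\alpha_s\|_2^2\le Ct$.

The operators in Eq. (9) converge strongly to $K_I$, and their Hilbert–Schmidt norms do not exceed that of the limit. Hence

$$\Big\|\int_I\alpha_s\,ds-K_I\Big\|_2\to0. \tag{10}$$

Next, let $\bar w$ be the average of $w_s$ over a physical time $T$. Viewed as a map from any one leg to the other three, it satisfies

$$\|\bar w\|_{1\to3}\le C(1+T)^{-\nu}. \tag{11}$$

Indeed, by momentum conservation the squared norm is a supremum over one momentum of an integral over two others. The integrand is at most $C\min\{1,(T\mathcal E)^{-2}\}$, where the energy mismatch is

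$$\mathcal E=4\Big|\cos\frac{k_1+k_2}2\,\sin\frac{k_1-k_3}2\,\sin\frac{k_1-k_4}2\Big|.$$

With any one momentum fixed, each factor depends on one of the other three. So $\{\mathcal E<\kappa\}$ has measure at most $C\kappa^{1/3}$, which proves Eq. (11).

**The Hartree–Fock term —** Define $\omega(k)=\frac12u(\sin k,\sin k)$. Its derivative is $\frac2\pi\sin2k\,\arcsin(\sin k)$ or $-\frac4\pi\cos k\,|\cos k|$, so $\omega'''$ is bounded. We show that $\|h_s\|$ and $\|P_+h_sP_-\|_2$ are uniformly bounded and that, for $t\ge1$,

$$\|(h_s-\omega)e_y\|\le C(1+|y|)t^{-\nu},\qquad\|P_+(h_s-\omega)P_-\|_2\le Ct^{-\nu}. \tag{12}$$

The freely evolved orbitals are $\phi_y(x)=i^{x-y}J_{x-y}(t)$. They are the eigenvectors of $Y=X-t\sin k$ [12]. Let $\theta^x_{yy'}=\langle\phi_y|1_{X\le x}|\phi_{y'}\rangle$. Evaluating $[Y,1_{X\le x}]$ gives the discrete Bessel kernel

$$(y-y')\theta^x_{yy'}=\tfrac t2\,i^{y-y'}\big(J_{x-y}J_{x+1-y'}-J_{x+1-y}J_{x-y'}\big). \tag{13}$$

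We use the known bounds $J_n(t)^2\le\frac2\pi|t^2-n^2+\frac14|^{-1/2}$ for $n\ne0$, $J_0(t)^2\le2/\pi t$, and $|J_n(t)|\le Ct^{-1/3}$ [13]. For $t\geq1$ they imply

$$\rho_x:=\sum_{|n-x|\le2}J_n(t)^2\le\frac C{t\sqrt{\kappa_x}},\qquad\kappa_x=\min\Big\{1,\frac{1+||x|-t|}t\Big\}. \tag{14}$$

For every function $\chi$ of bounded variation,

$$\big\|[\chi(X/t\pm\sin k)-\chi(\pm\sin k)]e_y\big\|\le C(1+|y|)t^{-\nu}. \tag{15}$$

It suffices to treat a step function, uniformly in its threshold. Smoothing it on a scale $\kappa\ge1/t$ costs $C\kappa^{1/4}$, because both spectral measures give weight at most $C\sqrt\kappa$ to intervals of length $\kappa$. Duhamel's formula bounds the left side for $\chi(z)=e^{ipz}$ by $(|py|+p^2)/t$. The smoothed step therefore contributes $C(1+|y|)/(t\kappa^2)$. Take $\kappa=t^{-1/3}$.

The free correlation matrix is $1_{Y\le0}$. By Eq. (15), its near-diagonal entries at $x=\zeta t$ are those of the Fermi sea $\{\sin k>\zeta\}$, up to $O(t^{-\nu})$ uniformly in $x$. The Hartree–Fock energy in that sea is

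$$h^{\rm bare}(k)+\int_{\sin k'>\zeta}\frac{dk'}\pi\,g(k+k')\,[1-\cos(k-k')]=\tfrac12u(\zeta,\sin k).$$

Here $(h^{\rm bare},g(K))$ is $(-\frac12\cos2k,-\cos K)$ for $V_{\rm nnn}$ and $(-1,1)$ for $V_{zz}$, which yields Eq. (2). The laboratory-frame operator $\tilde h$, defined by $(h_s)_{yy'}=\langle\phi_y|\tilde h|\phi_{y'}\rangle$, is a band matrix with bounded entries. It therefore equals $\frac12u(X/t,\sin k)+O(t^{-\nu})$ in norm.

It follows that $h_s\otimes1+1\otimes h_s\to u_s$ strongly on pairs. A second use of Eq. (15) gives the first bound in Eq. (12).

For the second bound we control distant rows. The commutator $[X,\tilde h]$ is bounded. Let $\mathsf T$ be the unit shift. Shifting the sea removes one orbital, so $\tilde h-\mathsf T^{-1}\tilde h\mathsf T=h^{(0)}$, where $\langle f|h^{(0)}|f'\rangle=\langle f\wedge\phi_0|w|f'\wedge\phi_0\rangle$. Consequently,

$$\|[Y,\tilde h]\phi_y\|\le C+t\|h^{(0)}\phi_y\|+t\|h^{(0)}\phi_{y-1}\|.$$

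The interaction sees only adjacent sites, and Eq. (13) gives $|(\phi_y\wedge\phi_0)(x,x+1)|=2|y\,\theta^x_{0y}|/t$. Summing over $y'$ on the opposite side of the junction from $y\neq0$, we obtain

$$\sum_{y'}|(h_s)_{y'y}|^2\le\frac C{y^2}+C\sum_x\rho_x\big(|\theta^x_{0,y}|^2+|\theta^x_{0,y-1}|^2\big).$$

Since $\theta^x$ is a projection, $\sum_y|\theta^x_{0y}|^2\le1$. This proves the uniform Hilbert–Schmidt bound.

Now use Eqs. (13) and (14), splitting the sum at $|y|=t\kappa_x/2$:

$$\sum_{|y|>M}|\theta^x_{0y}|^2\le\min\{1,C\kappa_x^{-3/2}M^{-1}\}\le C\kappa_x^{-3/8}M^{-1/4}.$$

Since $\sum_x\rho_x\kappa_x^{-3/8}\le C$, rows and columns beyond $M$ contribute $O(M^{-1/4})$ to the squared norm. The same holds for $\omega$. The remaining block contributes $O(M^3t^{-2\nu})$. Taking $M$ to be a small power of $t$ completes Eq. (12).

**The number of excitations —** Write $O=\mathcal O(\epsilon)$ if $O$ changes $\mathcal N$ by a bounded amount and $\|O\psi\|\le C\epsilon\|(\mathcal N+1)\psi\|$. For a monomial, $\|\cdot\|_2$ is the $\ell^2$ norm of its kernel. Equation (6) and the bounds on $h_s$ give

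$$V_s-A_s-A_s^\dagger=\mathcal O(1).$$

A pure creation or annihilation monomial $R$ of degree at most three satisfies

$$\|R\psi\|\le C\|R\|_2\,\|(\mathcal N+1)^{1/2}\psi\|. \tag{16}$$

For degree two this is the Cauchy–Schwarz inequality. For degree three we follow Bell [14] and use $R^\dagger R\le\{R,R^\dagger\}$. The sextic terms cancel, and the quartic terms have the form $\sum_yB_y^\dagger B_y$ with quadratic $B_y$ and $\sum\|B_y\|_2^2\le C\|R\|_2^2$.

One more use of Cauchy–Schwarz shows that a $(4,0)$ monomial $S$ is $\mathcal O(\|S\|_2)$. In particular, at fixed $\lambda$ all evolutions below exist and preserve the domains of all powers of $\mathcal N$.

Although $A_s$ is large, its commutators with such an $S$ are controlled:

$$[S,V_s]=\langle\Omega,[S,A_s^\dagger]\Omega\rangle+\mathcal O(\|S\|_2). \tag{17}$$

The same holds with $A_s+A_s^\dagger$ in place of $V_s$. To see this, consider a nonscalar Wick term of $[S,W_s]$. It is a sum over $x$ of at least one uncontracted local field times a creation monomial $R_x$ of degree at most three. Bessel's inequality gives $\sum_x\|R_x\|_2^2\le C\|S\|_2^2$. Place one local field at the far left if it creates, or at the far right if it annihilates, and apply Eqs. (6) and (16). The terms of $[S,:\!h_s\!:]$ are bounded likewise, using $\|h_s\|$ and $\|P_+h_sP_-\|_2$.

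Now set $\mathcal A=\int_{s_0}^sA_{s'}ds'$ and

$$G=\mathcal N+1+4i(\mathcal A-\mathcal A^\dagger)+4\|\mathcal A\Omega\|^2 .$$

In $\partial_sG+i[V_s,G]$, the terms linear in $A_s$ and $A_s^\dagger$ without $\mathcal A$ cancel. The scalar from Eq. (17) cancels the derivative of $4\|\mathcal A\Omega\|^2$. What remains is $\mathcal O(1)$.

By Eq. (9), $\mathcal A=\mathcal O(\sqrt{s-s_0})$. Thus $G^n$ and $(\mathcal N+1)^n$ are comparable as quadratic forms on intervals whose length depends only on $n$ and $\tau$. Gronwall's inequality on successive intervals gives

$$\langle\psi_s,\mathcal N^n\psi_s\rangle\le C_n\qquad(0\le s\le\tau). \tag{18}$$

**Convergence of the state —** Divide $[0,\tau]$ into windows of length $\delta$. Obtain $V^\delta_s$ from $V_s$ by averaging $A_s+A_s^\dagger$ over each window, and call the resulting state $\psi^\delta_s$.

Put $S=-i\int_0^s(V-V^\delta)$. It vanishes at $s=0$ and $s=\tau$, and Eq. (9) gives $\|S\|_2\le C\sqrt\delta$. The vector $e^{-S}\psi_s$ evolves with the generator

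$$V_s^\delta+\int_0^1e^{-\beta S}\big[V_s-(1-\beta)(V_s-V_s^\delta),\,S\big]e^{\beta S}\,d\beta .$$

By Eq. (17), the commutator is a real scalar plus $\mathcal O(\sqrt\delta)$. Gronwall's inequality shows that $e^{\beta S}$ preserves the bounds (18). Therefore, up to a phase and uniformly in $\lambda$,

$$\|\psi_\tau-\psi^\delta_\tau\|\le C\sqrt\delta. \tag{19}$$

Introduce a Bose field on $\mathcal K$ with $[b(f),b^\dagger(f')]=\langle f,\eta f'\rangle$. Its Fock space $\mathcal F_b$ is generated by $b^\dagger(\mathbb P_+f)$ and $b(\mathbb P_-f)$. Define a map $\mathcal I$ from the finite-particle vectors of $\mathcal F_b\otimes\mathcal F$ to $\mathcal F$. It replaces these generators by the operators that add the fermion pair $P_{++}\iota\mathbb P_+f$ or remove the pair $P_{--}\iota\mathbb P_-f$.

The map $\mathcal I$ is uniformly bounded on each particle-number sector. By Eq. (7), a Wick contraction that splits a pair between two different factors tends to zero. So $\mathcal I$ is asymptotically isometric and asymptotically intertwines annihilators. We write $\psi\to\Psi$ if

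$$\lim_{M\to\infty}\limsup_{\lambda\to0}\|\psi-\mathcal I\,1_{\mathcal N\le M}\Psi\|=0,$$

where each boson counts as two excitations.

Let $\mathcal H^\delta_s=\;:\!b^\dagger(\eta u_s+\Pi_s^\delta)b\!:+:\!\omega\!:$, where $\Pi^\delta_s$ is $\Pi_s$ with its off-diagonal blocks averaged over the windows. For each interval $I$ and finite-particle $\Psi$,

$$\Big\|\int_I(V_s^\delta\,\mathcal I-\mathcal I\,\mathcal H_s^\delta)\Psi\,ds\Big\|\to0. \tag{20}$$

It suffices to check this on products of pairs and fixed sites, term by term.

- The $(4,0)$ and $(0,4)$ terms converge by Eq. (10).
- The $(3,1)$ and $(1,3)$ terms vanish by Eq. (11).
- The quadratic terms converge by Eq. (12) and the strong limit of $h_s$ on pairs.
- A $(2,2)$ term acting on both members of one pair tends to $\mathbb P_\pm\Pi_s\mathbb P_\pm$.
- A $(2,2)$ term acting on two different factors has squared norm at most $C\sum_xn_1(x)n_2(x)$, where $n_i$ are their freely evolved densities near $x$. Each density has bounded sum. Its supremum tends to zero, by Eq. (7) for a pair and Eq. (14) for a site.

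At fixed $\delta$ both generators are $\mathcal O(1)$. Their Dyson series thus converge uniformly in $\lambda$ on each sector, for a time independent of the sector. Approximating simplices by boxes, Eq. (20) gives convergence of every term. Unitarity lets us iterate up to $\tau$, and we obtain $\psi^\delta_\tau\to\Psi^\delta\otimes e^{-i\tau:\omega:}\Omega$.

The state $\Psi^\delta$ is the Gaussian state of the Bogoliubov transformation generated by $u_s+\eta\Pi_s^\delta$. This transformation tends to $U_\tau$ in norm as $\delta\to0$. By Eq. (19), the vectors $\Psi^\delta$ are Cauchy up to phases. Hence, up to a phase,

$$\psi_\tau\to\Psi\otimes e^{-i\tau:\omega:}\Omega, \tag{21}$$

where $\Psi$ is the Gaussian state of $b\mapsto U_\tau b$. For a bounded real multiplication operator $m$, Wick's theorem gives

$${\rm Var}_\Psi\big[:\!b^\dagger\eta m\,b\!:\big]=\|\mathbb P_+U_\tau^{-1}m\,U_\tau\mathbb P_-\|_2^2. \tag{22}$$

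The charge $Q_q$ acts in the limit as $:\!b^\dagger\eta\bar qb\!:+:\!q\!:$, and its moments converge by Eq. (18). The second term keeps its initial variance because $q$ and $\omega$ commute. This proves the limit in Theorem 3.

**The subsystem magnetization —** In the interaction picture, $\Sigma_j=-2:\!\theta\!:$ up to a constant, with $\theta=\theta^j$. Its free variance diverges, so Eq. (21) alone does not give Theorem 1. We need two more estimates.

The first is

$$\|P_+\theta P_-\|_1\le C\log t. \tag{23}$$

Insert $(y-y')^{-1}=\int_0^\infty e^{-p(y-y')}dp$ in Eq. (13). The integrand has rank at most two. By Eq. (14) and $|\zeta|<1$, its trace norm is at most

$$Ct\sum_ye^{-2p|y-1/2|}\rho_{j-y}\le C\min\{t,\ e^{-p}(1+1/p)\}.$$

Integration over $p$ proves Eq. (23).

The second says that each single mode of $\psi'=e^{i\tau:\omega:}\psi_\tau$ is almost empty:

$$\|a(f)\psi'\|\le C\lambda^\nu\|f\|. \tag{24}$$

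Let $i\partial_sf_s=h_sf_s$ with $\|f_s\|=1$. The Heisenberg derivative of $c(f_s)$ is the cubic operator $i[W_s,c(f_s)]$. Integrate it over windows of length $\lambda^{3/4}$ in $s$. On each window, freeze $f_s$ and the many-body propagator. By Eq. (18) and $\|\alpha_s\|_2\le C\lambda^{-1/2}$, this changes the integrand, applied to $\Omega$, by $O(\lambda^{1/4})$.

The averaged cubic kernel has $\ell^2$ norm $O(\lambda^\nu)$ by Eq. (11). The same argument applies to $c^\dagger(f_s)$. So the annihilators of the Fermi sea evolved with $h_s$ annihilate $\psi_\tau$ up to $O(\lambda^\nu)$.

We compare that sea with $P_s=e^{-is\omega}P_-e^{is\omega}$. The commutator $[e^{ink},P_-]$ has rank $|n|$ and is supported on $|y|\le|n|$. The Fourier coefficients $z_n$ of $e^{-is\omega}$ satisfy $\sum n^2|z_n|\le C$. Thus $P_s-P_-$ is trace class, and Eq. (12) gives $\|[h_s-\omega,P_s]\|\le Ct^{-\nu}$. By Duhamel's formula the two projections differ by $O(\lambda^\nu)$, which proves Eq. (24).

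Now write the observable in the frame of $\psi'$ as

$$:\!e^{i\tau\omega}\theta e^{-i\tau\omega}\!:\;=B+B^\dagger+D,$$

with $B$ of type $(0,2)$ and $D$ of type $(1,1)$. Its second moment is

$$\langle D^2\rangle+\langle[B,B^\dagger]\rangle+2\|B\psi'\|^2+2\,{\rm Re}\,\langle B^2+2DB+[B,D]\rangle .$$

By Eq. (23), the kernels of $B$, of $[B,D]$ and of the nonscalar part of $[B,B^\dagger]$ have trace norm $O(\log t)$. Expand them in singular vectors and apply Eqs. (18) and (24). Their contributions are $O(\lambda^\nu\log^2t)$, so

$$\tfrac14{\rm Var}_\lambda[\Sigma_j]={\rm tr}\,P_\tau\theta(1-P_\tau)\theta+{\rm Var}_{\psi'}[D]+o(1).$$

The trace differs from its free value $\frac14{\rm Var}_0[\Sigma_j]$ by

$${\rm tr}\,(P_\tau-P_-)\,\theta\,(1-P_--P_\tau)\,\theta .$$

This expression is continuous under bounded strong limits of $\theta$. It vanishes when $\theta$ is a trigonometric polynomial in $k$, which commutes with $\omega$. Hence it vanishes for every bounded real function of $k$. Since $\theta\to1_{\sin k<\zeta}$ strongly, it tends to zero.

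Finally, $\psi'\to\Psi'\otimes\Omega$, where $\Psi'$ differs from $\Psi$ by a velocity-dependent phase rotation that commutes with $\vartheta$. On this state $D$ acts as $2:\!b^\dagger\eta\vartheta b\!:$. Equations (18) and (22) now give Eq. (3).

The mean differs from its free value by $-2\,{\rm tr}(P_\tau-P_-)\theta-2\langle D\rangle+o(1)$, which is bounded. This proves Theorem 1.

**Small $\tau$ and the upper bound —** Define

$$Z=U_\tau^{-1}\eta U_\tau-\eta=i\int_0^\tau U_s^{-1}[\mathcal L_s,\eta]U_s\,ds .$$

By Eq. (8), the primitive of $[\mathcal L_s,\eta]$ has Hilbert–Schmidt norm at most $Cs$. Integration by parts gives $\|Z\|_2\le C\tau e^{C\tau}$. It also gives $Z=i\int_0^\tau[\mathcal L_s,\eta]\,ds+O(\tau^2)$ in that norm.

For a bounded multiplication operator $m$, the operator $\Theta=U_\tau^{-1}mU_\tau$ commutes with $\eta+Z$. Therefore $[\eta,\Theta]=[\Theta,Z]$. This proves the upper bound in Eq. (5), and also

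$$\mathbb P_+\Theta\,\mathbb P_-=-i[m,K_{[0,\tau]}]+O(\tau^2).$$

Taking $m=\bar q$ and using Eq. (8) completes Theorem 3.

For $m=\vartheta$, the commutator restricts the kernel (8) to the rectangle $0<y<(\zeta-v)\tau$, $(\zeta-v')\tau<y'<0$. This gives Eq. (4). At $\zeta=0$, substitute $v=-\sin(\alpha+\beta)$ and $v'=\sin(\alpha-\beta)$, and integrate over $\alpha$. The double integral becomes

$$\frac4{\pi^2}\int_0^{\pi/4}\Big[\Big(\frac\pi2-2\beta\Big)\Big(1-\frac{\cos2\beta}2-\frac1{8\cos^2\beta}\Big)-\frac{\sin4\beta}4\Big(1+\frac1{4\cos^2\beta}\Big)\Big]d\beta=\frac14-\frac2{\pi^2}.$$

This proves Theorem 2(a).

**Amplification implies large variance —** Let $\Theta=U_\tau^{-1}\vartheta U_\tau$. It satisfies $\Theta^2=\Theta$ and $\Theta^\dagger=\eta\Theta\eta$. Its blocks therefore obey $\Theta_{++}^2-\Theta_{++}=\Theta_{+-}\Theta_{+-}^\dagger$, and similarly for $\Theta_{--}$. Hence $\|\Theta\|\le1+\sqrt{F(\tau,\zeta)}$.

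Equation (1) locally conserves $\int\eta|f|^2d\mu$, and the flux through a ray has a definite sign. Integrating along characteristics, a solution with initial value $f_0$ satisfies

$$\Phi_\zeta:=\int_0^\tau\!ds\int d\mu\,|v-\zeta|\,|f_s(\zeta s,v)|^2=\langle f_0,\eta(\Theta-\mathbb P_-)f_0\rangle\le\big(2+\sqrt{F(\tau,\zeta)}\big)\|f_0\|^2 .$$

Let $\chi_s$ be the indicator of $|x|<\epsilon s$. The quantity $\|\chi_sf_s\|^2$ starts at zero. It grows only through the fluxes $\Phi_{\pm\epsilon}$ and a source bounded by $2\int\chi_s\,(\int|f|d\mu)^2dx$. Splitting at $|v-x/s|=1/\tau$ gives

$$\Big(\int|f|\,d\mu\Big)^2\le\frac C\tau\int|f|^2d\mu+2\tau\int|v-x/s|\,|f|^2d\mu .$$

For $\tau\ge1$ and $s\le\tau$, Gronwall's inequality yields $\|\chi_sf_s\|^2\le C\tau^2\sup_{|\zeta|\le\epsilon}\Phi_\zeta$. Since $U_s^{-1}=\eta U_s^\dagger\eta$, we conclude that

$$\|\chi_\tau U_\tau U_s^{-1}\chi_s\|\le C\tau^2\Big(1+\sup_{|\zeta|\le\epsilon}\sqrt{F(\tau,\zeta)}\Big). \tag{25}$$

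It remains to make the left side exponentially large.

**An exponentially amplified solution —** We use an optimally truncated analytic WKB expansion, a standard method [15] whose estimates we give here. With $\zeta=x/s$, set

$$f={\rm sgn}(\zeta-v)\,e^{s\Lambda(\zeta)}\sum_{n=0}^Ns^{-n}g_n(\zeta,v).$$

Define

$$E=\Lambda+(v-\zeta)\Lambda'+iu,\qquad\ell(g)=\Big(\int_{-1}^\zeta-\int_\zeta^1\Big)g\,d\mu,\qquad r_n=ng_n-(v-\zeta)\partial_\zeta g_n .$$

Order by order, Eq. (1) requires $Eg_{n+1}+i\ell(g_{n+1})=r_n$, with $r_{-1}=0$. We work with functions of $v$ that are bounded and holomorphic within distance $1/2$ of $[-1,1]$, with the supremum norm. On this space $\ell$ is holomorphic for small complex $\zeta$.

We first solve the eikonal equation $1+i\ell(1/E)=0$. At $\zeta=0$ it holds for

$$E=\Gamma(1+iv),\qquad\Gamma=\int\frac{|v|\,d\mu}{1+v^2}>0 .$$

This corresponds to $\Lambda(0)=\Gamma$ and a purely imaginary $\Lambda'(0)$. The derivative of the eikonal equation with respect to $\Lambda'$ is proportional to

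$$\ell(v/E^2)=-\frac1{\Gamma^2}\int\frac{|v|(1-v^2)}{(1+v^2)^2}\,d\mu\ne0. \tag{26}$$

It is therefore a regular differential equation for $\Lambda$, with a holomorphic solution on a disc $|\zeta|\le\varrho<1/2$. For real $\zeta$ we have ${\rm Re}\,\Lambda=\Gamma+O(\zeta^2)$.

Next put $g_n=(r_{n-1}+\beta_n(\zeta))/E$. The recursion holds provided $\ell(r_n/E)=0$ for every $n$. By Eq. (26), this condition is a regular linear differential equation for $\beta_n$. We solve it with $\beta_0(0)=1$ and $\beta_n(0)=0$ for $n\ge1$.

Let $d=\varrho-|\zeta|$ and suppose $\|g_n\|\le M_nd^{-n}$. Cauchy's estimate gives $\|r_n\|\le C(n+1)M_nd^{-n-1}$ and

$$|\beta_{n+1}'|\le C(n+1)|\beta_{n+1}|+C(n+1)^2M_nd^{-n-2}.$$

Shrink $\varrho$ so that $C\varrho\le1/2$. Radial integration then gives $|\beta_{n+1}|\le2C(n+1)M_nd^{-n-1}$. By induction, $M_n\le C^{n+1}n!$ with a larger constant.

Choose $N=\lfloor c_1\tau\rfloor$ with $c_1$ small. For $|\zeta|\le\varrho/2$ and $\tau/2\le s\le\tau$, the sum equals $g_0+O(1/\tau)$. The residual in Eq. (1) has size $s^{-N-1}|r_Ne^{s\Lambda}|\le Ce^{-c_2\tau}|e^{s\Lambda}|$ for some $c_2>0$.

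Take $4\delta<\min\{\epsilon,\varrho/2\}$. At time $(1-\delta)\tau$, restrict $f$ to $|x|\le2\delta\tau$ and evolve it exactly. Its initial norm is at most $C\sqrt\tau\,e^{[\Gamma(1-\delta)+C\delta^2]\tau}$.

Propagation speeds are at most one. By Duhamel's formula, the exact solution at time $\tau$ differs from $f$ on $|x|\le1$ by at most $C\tau^2e^{(\Gamma+C\delta-c_2)\tau}$ in norm. On that set, $f$ has norm at least $ce^{\Gamma\tau}$.

For small fixed $\delta$ and large $\tau$, the left side of Eq. (25) at $s=(1-\delta)\tau$ is thus at least $e^{\Gamma\delta\tau/2}$. This proves the lower bound in Eq. (5) and completes Theorem 2.

## References

[1] A. Bastianello, A. De Luca and R. Vasseur, J. Stat. Mech. (2021) 114003.

[2] F. M. Surace and O. Motrunich, Phys. Rev. Research **5**, 043019 (2023).

[3] T. Antal, Z. Rácz, A. Rákos and G. M. Schütz, Phys. Rev. E **59**, 4912 (1999).

[4] T. Antal, P. L. Krapivsky and A. Rákos, Phys. Rev. E **78**, 061115 (2008).

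[5] C. Chen *et al.*, *Observing weakly broken conservation laws in a dipolar Rydberg quantum spin chain*, arXiv:2602.02251.

[6] M. Collura, A. De Luca and J. Viti, Phys. Rev. B **97**, 081111 (2018); M. Collura, A. De Luca, P. Calabrese and J. Dubail, arXiv:2001.04948.

[7] M. Fagotti, J. Stat. Mech. (2014) P03016.

[8] B. Bertini and M. Fagotti, *Pre-relaxation in weakly interacting models*, arXiv:1501.07260.

[9] J. Lancaster, T. Giamarchi and A. Mitra, arXiv:1105.6039.

[10] N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer, *Bosonization of fermionic many-body dynamics*, arXiv:2103.08224.

[11] G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge, 1944), Sec. 13.41.

[12] V. Eisler and Z. Rácz, Phys. Rev. Lett. **110**, 060602 (2013); L. Vidmar, D. Iyer and M. Rigol, Phys. Rev. X **7**, 021012 (2017).

[13] I. Krasikov, arXiv:1107.2007, Sec. 3; L. J. Landau, J. London Math. Soc. **61**, 197 (2000).

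[14] J. S. Bell, Phys. Lett. **2**, 116 (1962).

[15] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque **95** (1982).
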